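\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prob}[Th]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\co}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}

\title{Superadditivity of sumsets with a common convex hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the area of $(A+\dots+A)/k$ is nondecreasing in the number $k$ of summands for every compact set $A$ in the plane, as conjectured by Bobkov, Madiman and Wang, and that the same holds for the volume in $\R^d$ once $k\ge 60d^3$. Both facts follow from sharp inequalities for different sets of lattice points with a common convex hull, of the kind sought by Matolcsi and Ruzsa.
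\end{abstract}

\maketitle

\section{Introduction}

This paper compares a sum of $k$ sets in $\R^d$ with the sums obtained by omitting one summand.

For $k\ge2$ and nonempty sets $A_1,\dots,A_k$ we always write
\[ S=A_1+\dots+A_k,\qquad S_i=\sum_{j\ne i}A_j . \]
The sum of $k$ copies of $A$ is $kA$, and $\vol$ is the Lebesgue measure.

In one dimension the answer is the following. For equal summands it goes back to Lev \cite{lev}.

\begin{Th}[Gyarmati, Matolcsi and Ruzsa \cite{gmr}]
For finite sets of integers $A_1,\dots,A_k$ we have
\[ |S|\ge\frac1{k-1}\Bigl(\sum_{i=1}^k|S_i|-1\Bigr). \]
\end{Th}

Matolcsi and Ruzsa \cite[Problem 1.7]{mr} asked for a $d$-dimensional version. They suggested that for large sets the factor $1/(k-1)$ should become $k^{d-1}/(k-1)^d-\varepsilon$.

For the volume and equal summands, the factor $k^{d-1}/(k-1)^d$ means that $\vol(kA)/k^d$ is nondecreasing. Bobkov, Madiman and Wang \cite{bmw} conjectured this for all compact $A\subset\R^d$, in analogy with the monotonicity of entropy in the central limit theorem. Fradelizi, Madiman, Marsiglietti and Zvavitch \cite{fmmz} proved the conjecture for $d=1$ and disproved it for $d\ge12$. They also showed that for each $k\ge3$ the step from $k-1$ to $k$ fails in high dimension. Fradelizi, L\'angi and Zvavitch \cite{flz} proved this step for star-shaped sets when $k>(d-1)(d-2)$, and for certain other connected planar sets. For general compact sets the dimensions $2\le d\le11$ have remained open, see \cite{fmmsz}.

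We settle the conjecture in the plane.

\begin{Th}\label{plane}
Let $A\subset\R^2$ be compact. The sequence $\vol(kA)/k^2$, $k\ge1$, is nondecreasing.
\end{Th}

In any dimension the conjecture becomes true after a number of steps that does not depend on the set.

\begin{Th}\label{eventual}
Let $A\subset\R^d$ be compact. For $k\ge60d^3$ we have
\[ \frac{\vol(kA)}{k^d}\ge\frac{\vol((k-1)A)}{(k-1)^d}. \]
\end{Th}

Both are special cases of a statement on different summands.

\begin{Th}\label{compact}
Let $A_1,\dots,A_k\subset\R^d$ be compact sets with the same convex hull. Assume that $d=2$ or $k\ge60d^3$. Then
\begin{equation}\label{main}
\vol S\ge\frac{k^{d-1}}{(k-1)^d}\sum_{i=1}^k\vol S_i .
\end{equation}
\end{Th}

Some condition on the convex hulls is needed, since for $k=d=2$ inequality \eqref{main} fails for two discs of different radii. We obtain Theorem \ref{compact} as the limit of exact inequalities for finite sets.

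\begin{Def}
A set $A\subset\Z^d$ is \emph{generating} if $A-A$ generates the group $\Z^d$. For a lattice polytope $P$ we put $E(l)=|lP\cap\Z^d|$.
\end{Def}

\begin{Th}\label{lattice2}
Let $A_1,\dots,A_k\subset\Z^2$ be finite sets with the same convex hull $P$. Assume that $\bigcap A_i$ is generating. Then
\begin{equation}\label{holes}
\frac{E(k)-|S|}{k^2}\le\frac1k\sum_{i=1}^k\frac{E(k-1)-|S_i|}{(k-1)^2}.
\end{equation}
\end{Th}

\begin{Th}\label{latticed}
Let $A_1,\dots,A_k\subset\Z^d$ be finite sets with the same convex hull $P$. Assume that $\bigcup A_i$ is generating and $k\ge60d^3$. With $\rho=|S|/E(k)$ we have
\begin{equation}\label{density}
\frac1k\sum_{i=1}^k\frac{|S_i|}{E(k-1)}\le\rho-\frac{\rho(1-\rho)}{540\,dk}.
\end{equation}
\end{Th}

In particular, for a generating set $A$ the density of $kA$ among the lattice points of $k\co A$ is nondecreasing from $k=60d^3$ on. Equality holds in both theorems when the sums contain all lattice points of their convex hulls. The threshold in Theorem \ref{latticed} must exceed $d(d+1)/2$, as we show at the end of Section 6.

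The following consequence has the form proposed in \cite{mr}.

\begin{Cor}\label{large}
For all $d,k$ and $\varepsilon>0$ there is an $m$ with the following property. Let $A_1,\dots,A_k\subset\Z^d$ satisfy the assumptions of Theorem \ref{lattice2} or of Theorem \ref{latticed}, and suppose that their union cannot be covered by $m$ parallel hyperplanes. Then
\[ |S|\ge\left(\frac{k^{d-1}}{(k-1)^d}-\varepsilon\right)\sum_{i=1}^k|S_i| . \]
\end{Cor}

One can always make the union generating by a change of lattice. Hence the corollary applies to all such sets with a common convex hull if $k\ge60d^3$, and to equal planar sets for every $k$. Large cardinality alone is not sufficient, as a long arithmetic progression with one further point in the plane shows. The problem in \cite{mr} also involves a subset $S'$ of $S$, formed by restricting one summand to its extremal points. We make no claim about $S'$.

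The proofs are algebraic. If $P$ is a simplex, one can split a set into residue classes modulo the lattice spanned by the vertices, as is done in \cite[Section 3]{mr}. In Section 2 we find a substitute for an arbitrary $P$, in which the finite group of residues is replaced by a field extension. In Section 3 we prove two isoperimetric inequalities in this field. The rest is counting. The study of sumsets through graded algebras originates with Khovanskii \cite{kh}, see also \cite{em}. Kneser's theorem was applied in Ehrhart theory by Stapledon \cite{stapledon}, and its version for fields was used for Freiman-type problems in \cite{cz}.

Two questions are left open.

\begin{Prob}
What is the least threshold in Theorem \ref{eventual}? By \cite{fmmz} it tends to infinity with $d$. For $3\le d\le11$ we do not know whether any threshold is needed.
\end{Prob}

\begin{Prob}
Does $(k-1)(\vol S)^{1/2}\ge\sum(\vol S_i)^{1/2}$ hold for compact planar sets with different convex hulls?
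\end{Prob}

This is the planar case of a stronger conjecture of \cite{bmw}, which fails for $d\ge7$ by \cite{flz}. For equal convex hulls it follows from \eqref{main} by the Cauchy--Schwarz inequality.

\section{An algebraic decomposition}

Let $P\subset\R^d$ be a $d$-dimensional lattice polytope and put $n=d!\vol P$. By the theorems of Ehrhart and Stanley (see \cite[Section 6.3]{bh}) we have
\begin{equation}\label{ehrhart}
\sum_{l\ge0}E(l)x^l=\frac{h_0+h_1x+\dots+h_dx^d}{(1-x)^{d+1}},
\end{equation}
where the $h_j$ are nonnegative integers with sum $n$. Write $n_l=\sum_{j\le l}h_j$. Thus $n_l=0$ for $l<0$, $n_0=1$, $n_1=E(1)-d$, and $n_l=n$ for $l\ge d$.

For $\alpha\in\N^d$, where $\N=\{0,1,\dots\}$, let $|\alpha|$ be the sum of the coordinates. The unit vectors are $e_1,\dots,e_d$, and we put $e_{d+1}=0$. If $K\subset L$ are fields and $U,V$ are $K$-subspaces of $L$, then $UV$ is the span of the products $uv$. Dimensions of subspaces are taken over $K$.

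\begin{Lemma}\label{decomp}
Let $A_0\subset\Z^d$ be a finite set with $0\in A_0$ and $\co A_0=P$. There are fields $K\subset L$ of characteristic $0$ with $\dim L=n$, and subspaces $U_\alpha(X)\subset L$, defined for all finite $X\subset\Z^d$ and $\alpha\in\N^d$, with the following properties.

a) $\sum_\alpha\dim U_\alpha(X)=|X|$.

b) $U_\alpha(X)U_0(Y)\subset U_\alpha(X+Y)$, with equality for $\alpha=0$. If $0\in Y$, then $1\in U_0(Y)$.

c) If $Y\supset A_0$, then $U_\alpha(X)\subset U_{\alpha+e_j}(X+Y)$ for $1\le j\le d$.

d) $U_{\alpha+e_1}(X)\subset U_{\alpha+e_2}(X)\subset\dots\subset U_{\alpha+e_d}(X)\subset U_\alpha(X)$.

e) If $X\subset lP$, then $\dim U_\alpha(X)\le n_{l-|\alpha|}$.

f) If $X$ is generating, then $U_0(X)$ generates the field $L$ over $K$. If $A_0$ is generating, then there is no field strictly between $K$ and $L$.
\end{Lemma}

The ingredients are classical. We count leading terms as in the theory of Newton--Okounkov bodies \cite{kk}. Property d) is an analogue of the Borel-fixedness of generic initial ideals \cite{green}, and the last statement is the uniform position argument of Harris \cite{harris}.

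\begin{proof}
Take indeterminates $c_{ja}$ for $1\le j\le d$, $a\in A_0$, and let $K=\C(c_{ja})$. In the ring $\Lambda=K[z_1^{\pm1},\dots,z_d^{\pm1}]$ put
\[ f_j=\sum_{a\in A_0}c_{ja}z^a,\qquad \m=(f_1,\dots,f_d),\qquad L=\Lambda/\m . \]
For $X\subset\R^d$ let $\langle X\rangle$ be the $K$-span of the monomials $z^a$, $a\in X\cap\Z^d$.

First we show that
\begin{equation}\label{image}
\text{the image of $\langle lP\rangle$ in $L$ has dimension $n_l$.}
\end{equation}
The graded ring $R=\bigoplus_{l\ge0}\langle lP\rangle\tau^l$ is a normal affine semigroup ring of Krull dimension $d+1$, so it is Cohen--Macaulay by Hochster's theorem \cite{hochster}. It is finite over the subalgebra generated by the $z^a\tau$, $a\in A_0$, because $A_0$ contains the vertices of $P$. Let $g\in R$ be a monomial of positive degree. The ring $R/(g)$ has Krull dimension $d$ and is defined over $\C$. By Noether normalization the generic combinations $f_1\tau,\dots,f_d\tau$ form a system of parameters for it. Hence $f_1\tau,\dots,f_d\tau,g$ is a homogeneous system of parameters for $R$, and so a regular sequence.

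By \eqref{ehrhart}, the part of degree $l$ of $R/(f_1\tau,\dots,f_d\tau)$ therefore has dimension $n_l$. No monomial is a zero divisor in this ring, so the ring embeds in its localization at the monomials, which is $L[\tau^{\pm1}]$. This proves \eqref{image}. Every finite subset of $\Lambda$ lies in a monomial multiple of some $\langle lP\rangle$, so $\dim L=n$.

The equations $f_j=0$ can be solved for the $c_{j0}$, so the ring $\C[c][z^{\pm1}]/(f_1,\dots,f_d)$ is a domain. Now $L$ is a nonzero localization of this ring and has finite dimension over $K$, so it is a field. Thus $\m$ is a maximal ideal of $\Lambda$, and $f_1,\dots,f_d$ is a regular system of parameters at $\m$. Consequently the products $f^\alpha=f_1^{\alpha_1}\cdots f_d^{\alpha_d}$ with $|\alpha|=s$ form a basis of $\m^s/\m^{s+1}$ over $L$, and $\bigcap\m^s=0$.

Write $\beta\succ\alpha$ if $|\beta|>|\alpha|$, or if $|\beta|=|\alpha|$ and the first nonzero coordinate of $\beta-\alpha$ is positive. This order is compatible with addition, and $e_1\succ\dots\succ e_d\succ0$. Let $I_\alpha$ be the ideal generated by the $f^\beta$ with $\beta\succ\alpha$. Denoting the image of $g\in\Lambda$ in $L$ by $\bar g$, we define
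\[ U_\alpha(X)=\{\bar g: gf^\alpha\in\langle X\rangle+I_\alpha\}. \]

The ideals $\Lambda f^\alpha+I_\alpha$ form a decreasing sequence with intersection $0$. Each successive quotient is identified with $L$ by $gf^\alpha\mapsto\bar g$. The spaces $U_\alpha(X)$ are the successive quotients of the induced filtration of $\langle X\rangle$, which gives a).

The space $U_0(Y)$ is the image of $\langle Y\rangle$ in $L$, and $\langle X\rangle\langle Y\rangle=\langle X+Y\rangle$. This gives b). Multiplication by $f_j\in\langle Y\rangle$ gives c).

To prove d), consider the derivations
\[ \delta_j=\sum_{a\in A_0}c_{j+1,a}\frac{\partial}{\partial c_{ja}}\quad(j<d),\qquad \delta_d=\frac{\partial}{\partial c_{d0}} . \]
They act on $\Lambda$ through the coefficients and preserve $\langle X\rangle$. We have $\delta_jf_j=f_{j+1}$, where $f_{d+1}=1$, and $\delta_jf_i=0$ for $i\ne j$. Hence
\[ \delta_j(gf^\beta)=(\delta_jg)f^\beta+\beta_jgf^{\beta-e_j+e_{j+1}} . \]
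So if $w\in\langle X\rangle$ lies in $gf^{\alpha+e_j}+I_{\alpha+e_j}$, then $\delta_jw$ lies in $(\alpha_j+1)gf^{\alpha+e_{j+1}}+I_{\alpha+e_{j+1}}$. This proves d).

In e) we may take $X=lP\cap\Z^d$. For $|\alpha|\le l$ we have $f^\alpha\langle(l-|\alpha|)P\rangle\subset\langle X\rangle$, so $\dim U_\alpha(X)\ge n_{l-|\alpha|}$ by \eqref{image}. Summed over all $\alpha$, both sides give $E(l)$, by a) and \eqref{ehrhart}. So equality holds for every $\alpha$.

The first statement of f) holds because $\bar z_1,\dots,\bar z_d$ generate $L$. Now let $A_0$ be generating. For distinct $z,z'\in(\C^*)^d$ the vectors $(z^a)_{a\in A_0}$ and $(z'^a)_{a\in A_0}$ are distinct and both have the entry $1$ at $a=0$, so they are linearly independent. Therefore the variety
\[ \{(c,z,z'): z\ne z',\ f_j(z)=f_j(z')=0\text{ for all }j\} \]
is a vector bundle over the irreducible variety $\{z\ne z'\}$, and so it is irreducible. Its generic fibre over the space of coefficients $c$ is then irreducible or empty. This means that the absolute Galois group of $K$ is transitive on ordered pairs of distinct common zeros of the $f_j$ in $(\overline K^*)^d$. These zeros are the $K$-embeddings of $L$ in $\overline K$. A doubly transitive action is primitive, so by Galois theory there is no intermediate field.
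\end{proof}

\section{Products of subspaces}

In this section $K\subset L$ are any fields of characteristic $0$ with $\dim L=n<\infty$, and all subspaces are $K$-subspaces of $L$.

We use the analogue of Kneser's theorem due to Hou, Leung and Xiang \cite{hlx}. It states that for nonzero subspaces $X,Y$ we have
\begin{equation}\label{kneser}
\dim XY\ge\dim X+\dim Y-\dim H,
\end{equation}
where $H$ is the intermediate field $\{h\in L:hXY\subset XY\}$.

\begin{Def}
For a subspace $V\ni1$ let $\kappa(V)$ be the minimum of $\dim XV-\dim X$ over the subspaces $X\ne0$ with $XV\ne L$. If there is no such $X$, put $\kappa(V)=\infty$.
\end{Def}

\begin{Lemma}\label{kappa}
Let $1\in V$. If there is no field strictly between $K$ and $L$, then $\kappa(V)\ge\dim V-1$. If $V$ generates the field $L$ over $K$, then $\kappa(V)\ge\frac12\dim V$.
\end{Lemma}

\begin{proof}
Let $X\ne0$, $XV\ne L$, and let $H$ be the field belonging to $XV$. Then $H\ne L$. In the first case $H=K$ and \eqref{kneser} applies. In the second case $VH$ is a vector space over $H$ which properly contains $H$, so $\dim VH\ge2\dim H$. Now use \eqref{kneser} with $Y=VH$, noting that $XY=XV$.
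\end{proof}

Write $\ex(X,Y)=\dim(X+Y)-\dim Y$ for the excess of $X$ over $Y$. The next lemma is a relative form of Petridis' lemma \cite{petridis2}, whose proof was carried over to subspaces by Lecouvey \cite{lecouvey}.

\begin{Lemma}\label{twostep}
For any subspaces $X,Y,V$ and any $\lambda>0$ there is a subspace $X'\subset X$ such that
\[ \lambda\dim(X/X')+\lambda^{-1}\ex(X'V^2,YV)\le\ex(XV,Y). \]
\end{Lemma}

\begin{proof}
Choose $X'\subset X$ minimizing $\ex(X'V,Y)-\lambda\dim X'$. Then
\begin{equation}\label{p1}
\lambda\dim(X/X')+\ex(X'V,Y)\le\ex(XV,Y),
\end{equation}
and for every subspace $X''\subset X'$
\begin{equation}\label{p2}
\dim\bigl((X'V+Y)/(X''V+Y)\bigr)\le\lambda\dim(X'/X'').
\end{equation}
Let $v_1,\dots,v_r$ be a basis of $V$. Put $Y_0=Y$ and
\[ Y_j=Y_{j-1}+v_jX',\qquad X_j=\{x\in X':v_jx\in Y_{j-1}\}, \]
so that $\dim(Y_j/Y_{j-1})=\dim(X'/X_j)$. We have
\[ Y_jV=Y_{j-1}V+v_j(X'V+Y),\qquad v_j(X_jV+Y)\subset Y_{j-1}V. \]
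Thus \eqref{p2} gives $\dim(Y_jV/Y_{j-1}V)\le\lambda\dim(Y_j/Y_{j-1})$. Summing over $j$ we get $\ex(X'V^2,YV)\le\lambda\ex(X'V,Y)$, and we substitute this into \eqref{p1}.
\end{proof}

Our first isoperimetric inequality concerns a chain of multiplications by one subspace. Its proof follows Pl\"unnecke's idea of moving a minimal cut to the two ends of a commutative graph, in the weighted form of \cite{petridis1}.

\begin{Lemma}\label{chain}
Let $1\in V$, and let $X_1,\dots,X_m$, $Y_1,\dots,Y_m$ be subspaces with $X_jV\subset Y_j$ for $j\le m$ and $X_{j+1}\subset Y_j$ for $j<m$. Then
\[ \sum_{j=1}^m(\dim Y_j-\dim X_j)\ge\min\bigl(\kappa(V^m),\ \dim Y_m,\ n-\dim X_1\bigr). \]
\end{Lemma}

\begin{proof}
Denote the left side by $B$, and put
\[ \mu=\sum_{j=1}^{m-1}(\dim Y_j-\dim X_{j+1})=B-\dim Y_m+\dim X_1 . \]
Take a small $\varepsilon>0$ and the weights $\omega_j=1+\varepsilon j(m-j)$, $0\le j\le m$. They satisfy $\omega_{j-1}\omega_{j+1}<\omega_j^2$. Among all sequences of subspaces $Z_0,\dots,Z_m$ with $Z_0\subset X_1$ and $Z_m=Y_m$ choose one that minimizes
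\[ \Phi=\omega_0\dim(X_1/Z_0)+\sum_{j=1}^m\omega_j\ex(Z_{j-1}V,Z_j). \]
The sequence $X_1,\dots,X_m,Y_m$ shows that $\Phi<\mu+1$ if $\varepsilon$ is small enough.

We claim that $Z_{j-1}V\subset Z_j$ for $1\le j<m$. Suppose that $e=\ex(Z_{j-1}V,Z_j)>0$. Choose $\lambda$ with $\omega_{j-1}/\omega_j<\lambda<\omega_j/\omega_{j+1}$. By Lemma \ref{twostep} there is an $X'\subset Z_{j-1}$ for which
\[ p=\dim(Z_{j-1}/X'),\qquad q=\ex(X'V^2,Z_jV) \]
satisfy $\lambda p+q/\lambda\le e$. Replace $Z_{j-1}$ by $X'$ and $Z_j$ by $X'V+Z_j$. The term of $\Phi$ with index $j$ disappears. The preceding term grows by at most $\omega_{j-1}p$, the following one by at most $\omega_{j+1}q$, and the others are unchanged. Since
\[ \omega_{j-1}p+\omega_{j+1}q\le\max(\omega_{j-1}/\lambda,\ \lambda\omega_{j+1})\,e<\omega_je, \]
this contradicts minimality.

It follows that $Z_0V^m\subset Z_{m-1}V$. Hence the integer $\dim(X_1/Z_0)+\ex(Z_0V^m,Y_m)$ is at most $\mu$, that is,
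\[ B\ge\dim(Z_0V^m+Y_m)-\dim Z_0 . \]
The right side is $\dim Y_m$ if $Z_0=0$, it is at least $n-\dim X_1$ if $Z_0V^m=L$, and it is at least $\kappa(V^m)$ otherwise.
\end{proof}

The second inequality concerns different subspaces. Write $(U:V)=\{x\in L:xV\subset U\}$.

\begin{Lemma}\label{different}
Let $V_1,\dots,V_k$ be subspaces containing $1$ whose product generates the field $L$ over $K$. Let $U\subset V_1\cdots V_k$ be a subspace of dimension $u$. Then
\[ \sum_{i=1}^k\bigl(u-\dim(U:V_i)\bigr)\ge\frac18\min(u,n-u). \]
\end{Lemma}

\begin{proof}
For a subspace $Y$ put
\[ \partial(Y)=\sum_i\bigl(\dim Y-\dim(Y:V_i)\bigr),\qquad \varphi(Y)=\partial(Y)+\dim Y . \]
The terms of $\partial(Y)$ are nonnegative, since $1\in V_i$. We have $\varphi(vY)=\varphi(Y)$ for $v\ne0$. From $(Y\cap Y':V_i)=(Y:V_i)\cap(Y':V_i)$ and $(Y+Y':V_i)\supset(Y:V_i)+(Y':V_i)$ we obtain
\[ \varphi(Y\cap Y')+\varphi(Y+Y')\le\varphi(Y)+\varphi(Y'). \]

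Choose $Z\supset U$ with $\varphi(Z)$ minimal. For every $Y$ and $v\ne0$ we have $\varphi(Y+v^{-1}Z)=\varphi(vY+Z)\ge\varphi(Z)$, and so $\varphi(Y\cap v^{-1}Z)\le\varphi(Y)$. Letting $v$ run over a basis of a nonzero subspace $T$ we conclude that
\begin{equation}\label{erosion}
\varphi\bigl((Z:T)\bigr)\le\varphi(Z).
\end{equation}

For $I\subset\{1,\dots,k\}$ put $V_I=\prod_{i\in I}V_i$ (with $V_\emptyset=K$), $Z_I=(Z:V_I)$ and
\[ g(I)=\partial(Z)+\dim(Z/Z_I). \]
For $i\notin I$ we have $Z_{I\cup\{i\}}=(Z_I:V_i)$. Hence by \eqref{erosion}
\[ \sum_{i\notin I}\bigl(g(I\cup\{i\})-g(I)\bigr)\le\partial(Z_I)\le g(I). \]
Let $g_t$ be the average of $g(I)$ over the sets of size $t$. Then $(k-t)(g_{t+1}-g_t)\le g_t$, so
\[ g_t\le\frac{k+1}{k+1-t}\,g_0\le2\partial(Z)\qquad\text{for }t\le(k+1)/2 . \]
Averaging over the partitions into sets $I,J$ of sizes $\lfloor k/2\rfloor$, $\lceil k/2\rceil$, we find one with $\dim(Z/Z_I)+\dim(Z/Z_J)\le2\partial(Z)$.

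Put $V=V_I+V_J$ and $X=Z_I\cap Z_J$. Then $XV\subset Z$ and $\dim(Z/X)\le2\partial(Z)$. Also $V^2\supset V_1\cdots V_k$, so $\kappa(V^2)\ge u/2$ by Lemma \ref{kappa}. Lemma \ref{chain} with $X_1=X_2=X$ and $Y_1=Y_2=Z$ yields
\[ 4\partial(Z)\ge\min(u/2,\ n-\dim Z). \]
Finally, $\varphi(U)\ge\varphi(Z)$ means that $\partial(U)\ge\partial(Z)+\dim(Z/U)$. Therefore $4\partial(U)\ge\min(u/2,\,n-u)$.
\end{proof}

\section{The case of the plane}

In this section and the next we put $A_0=\bigcap A_i$. This set contains the vertices of $P$, and after a common translation we may assume $0\in A_0$. We apply Lemma \ref{decomp} to $A_0$, refer to its statements as a)--f), and write $V_i=U_0(A_i)$.

\begin{proof}[Proof of Theorem \ref{lattice2}]
Let $b\ge3$ be the number of lattice points on the boundary of $P$. Pick's formula reads $E(l)=nl^2/2+bl/2+1$, so \eqref{holes} is equivalent to
\begin{equation}\label{goal}
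\Delta:=\sum_i|S_i|-\frac{(k-1)^2}{k}|S|\le\frac{(k-1)b}{2}+2-\frac1k .
\end{equation}

Put $V=V_1+\dots+V_k$ and
\[ X_s=\bigcap_iU_{(0,s)}(S_i),\qquad Y_s=U_{(0,s)}(S), \]
and let $x_s,y_s$ be the dimensions of these spaces. By b), c) and d)
\begin{equation}\label{incl}
X_sV\subset Y_s,\qquad X_s\subset Y_{s+1}\subset Y_s,\qquad X_s\subset U_0(S_1)\subset V^{k-1}.
\end{equation}
By e) we have $x_{k-1}\le1$ and $y_k\le1$, and all later terms vanish. Writing $x=x_{k-2}$, we also get
\begin{equation}\label{half}
x\le n_1=(n+b)/2-1 .
\end{equation}

First we estimate $\Delta$ by these numbers. Let $|\alpha|=s$. By c) the $k$ spaces $U_\alpha(S_i)$ lie in $U_{\alpha+e_1}(S)$, and by d) their intersection lies in $X_s$. The codimension of an intersection is at most the sum of the codimensions, so
\[ \sum_i\dim U_\alpha(S_i)\le(k-1)\dim U_{\alpha+e_1}(S)+x_s . \]
Summing over $\alpha$ and using a) we get
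\[ \sum_i|S_i|\le(k-1)\Bigl(|S|-\sum_sy_s\Bigr)+\sum_s(s+1)x_s . \]
By a) and d) we have $|S|\le\sum(s+1)y_s$. With $q_s=(k-1)(k-1-s)/k$ these inequalities give $\Delta\le\sum_s\bigl((s+1)x_s-q_sy_s\bigr)$. Estimating the terms with $s\ge k-1$ we obtain
\begin{equation}\label{delta}
\Delta\le k+\frac{k-1}k+\sum_{s=0}^{k-2}\bigl((s+1)x_s-q_sy_s\bigr).
\end{equation}

Now let $0\le t\le k-2$. By \eqref{incl} we can apply Lemma \ref{chain} to the $k-1$ pairs $(X_s,Y_s)$ with
\[ s=k-2,\ k-3,\ \dots,\ t+1,\ \underbrace{t,\ \dots,\ t}_{t+1}. \]
Here $y_t\ge x$, and $\kappa(V^{k-1})\ge x-1$ by \eqref{incl}, f) and Lemma \ref{kappa}. So with $\eta=\max(1,2x-n)$ we have
\[ (t+1)(y_t-x_t)+\sum_{s=t+1}^{k-2}(y_s-x_s)\ge x-\eta . \]
Add these inequalities for $0\le t\le k-3$, add one more copy of the inequality for $t=0$, and divide by $2$. The result is
\[ \sum_{s=0}^{k-2}p_s(y_s-x_s)\ge\frac{k-1}2(x-\eta), \]
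where $p_s=s+1$ for $s\le k-3$ and $p_{k-2}=(k-1)/2$. Since $x=x_{k-2}$, this can be written as
\begin{equation}\label{xy}
\sum_{s=0}^{k-2}(s+1)x_s\le\sum_{s=0}^{k-2}p_sy_s+\frac{k-1}2\eta .
\end{equation}

Over $0\le s\le k-2$ both $p_s$ and $q_s$ have the sum $(k-1)^2/2$. The difference $p_s-q_s$ is increasing for $s\le k-3$ and nonnegative for $s=k-2$, so its negative values precede the others. As $y_s$ is nonincreasing, we get $\sum(p_s-q_s)y_s\le0$. Now \eqref{delta} and \eqref{xy} yield
\begin{equation}\label{eta}
\Delta\le k+\frac{k-1}k+\frac{k-1}2\eta .
\end{equation}
By \eqref{half} and $b\ge3$ we have $\eta\le b-2$, and \eqref{goal} follows.
\end{proof}

\section{The general case}

We need an estimate in the discrete simplex $T_M=\{\alpha\in\N^d:|\alpha|\le M\}$, which has $\binom{M+d}d$ elements. The double counting in its first part appears in \cite[Lemma 2]{flz}.

\begin{Lemma}\label{simplex}
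Let $M\ge1$ and $D\subset T_M$. Assume that $\alpha+e_j\in D$ implies $\alpha+e_{j+1}\in D$ for all $\alpha\in\N^d$ and $1\le j\le d$. Let $D'\subset\N^d$ satisfy $D'+e_1\subset D$, and put $\sigma=|D|/|T_M|$. Then $D'\subset D$ and
\begin{align}
\frac M{M+d}|D|-|D'|&\ge\sum_{\alpha\in D\setminus D'}\frac{M-|\alpha|}{M+d},\label{s1}\\
\frac M{M+d}|D|-|D'|&\ge\frac{|T_{M-1}|}{M+d+1}\,\sigma(1-\sigma).\label{s2}
\end{align}
\end{Lemma}

\begin{proof}
The assumptions give $D'+e_j\subset D$ for $1\le j\le d+1$. Hence $D'\subset D$, and $\sum_{\alpha\in D}\alpha_j\ge\sum_{\alpha\in D'}(\alpha_j+1)$ for $j\le d$. Therefore
\[ M|D|\ge\sum_{\alpha\in D}(M-|\alpha|)+\sum_{\alpha\in D'}(|\alpha|+d), \]
which is \eqref{s1}.

Put $\sigma'=|D'|/|T_{M-1}|$. The left side of \eqref{s2} equals $|T_{M-1}|(\sigma-\sigma')$, and $\sigma\ge\sigma'$ by \eqref{s1}. Since $\sigma(1-\sigma)\le\sigma'(1-\sigma')+\sigma-\sigma'$, it suffices to show that
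\begin{equation}\label{s3}
\sigma-\sigma'\ge\frac{\sigma'(1-\sigma')}{M+d}.
\end{equation}
We may assume $D'\ne\emptyset$ and write $|D'|=\binom{r+d-1}d$ with a real $r$, $1\le r\le M$.

Identify $\alpha$ with the set $\{\alpha_1+\dots+\alpha_j+j:1\le j\le d\}$ of positive integers. The family $D$ is closed under decreasing an element of a set by one, as long as the result is again a set of $d$ positive integers. The sets in $D'+e_1$ do not contain $1$, and replacing any element of such a set by $1$ therefore gives a further member of $D$. Lov\'asz' form of the Kruskal--Katona theorem \cite[Problem 13.31]{lovasz} states that $\binom yd$ sets of size $d$, where $y\ge d$ is real, have at least $\binom y{d-1}$ subsets of size $d-1$. Hence
\[ |D|\ge|D'|+\binom{r+d-1}{d-1}=\frac{r+d}r|D'|, \]
and so
\[ \frac\sigma{\sigma'}\ge\frac{(r+d)M}{r(M+d)}=1+\frac{d(M-r)}{r(M+d)}. \]
On the other hand $\sigma'\ge(r/M)^d$, so $1-\sigma'\le d(M-r)/M\le d(M-r)/r$. This proves \eqref{s3}.
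\end{proof}

\begin{proof}[Proof of Theorem \ref{latticed}]
Write $u_\alpha=\dim U_\alpha(S)$ and $u_{i\alpha}=\dim U_\alpha(S_i)$. By b) and d) we have
\[ U_\alpha(S_i)\subset(U_\alpha(S):V_i),\qquad U_\alpha(S)\subset U_0(S)=V_1\cdots V_k . \]
The last space generates $L$ by f), because $S\supset\bigcup A_i$. So Lemma \ref{different} gives
\begin{equation}\label{gain}
\sum_i(u_\alpha-u_{i\alpha})\ge\frac18\min(u_\alpha,n-u_\alpha).
\end{equation}

For $1\le t\le n$ put
\[ D_t=\{\alpha:u_\alpha\ge t\},\qquad D_{it}=\{\alpha:u_{i\alpha}\ge t\}. \]
By a) we have $\sum_t|D_t|=|S|$ and $\sum_t|D_{it}|=|S_i|$. Let $M_t=k-j$, where $j$ is the least index with $n_j\ge t$. Then $k-d\le M_t\le k$, and $\sum_t|T_{M_t}|=E(k)$, $\sum_t|T_{M_t-1}|=E(k-1)$ by \eqref{ehrhart}. By c), d) and e), Lemma \ref{simplex} applies with $M=M_t$, $D=D_t$, $D'=D_{it}$. Put
\[ \pi_t=\frac{|T_{M_t}|}{E(k)},\qquad \rho_t=\frac{|D_t|}{|T_{M_t}|},\qquad \lambda_t=\frac{M_t}{M_t+d},\qquad \lambda=\frac{E(k-1)}{E(k)}, \]
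so that $\sum\pi_t=1$, $\sum\pi_t\rho_t=\rho$ and $\sum\pi_t\lambda_t=\lambda$. We have
\begin{equation}\label{split}
\frac1{kE(k)}\sum_i|S_i|=\sum_t\pi_t\lambda_t\rho_t-G,
\end{equation}
where
\[ G=\frac1{kE(k)}\sum_{i,t}\bigl(\lambda_t|D_t|-|D_{it}|\bigr). \]

The numbers $\lambda_t$ lie between $(k-d)/k$ and $k/(k+d)$, so they differ by at most $d^2/k^2$. Hence
\begin{equation}\label{loss}
\sum_t\pi_t\lambda_t\rho_t-\lambda\rho=\sum_{t,t'}\pi_t\pi_{t'}(\lambda_t-\lambda_{t'})\rho_t(1-\rho_{t'})\le\frac{d^2}{k^2}\rho(1-\rho).
\end{equation}

We estimate $G$ from below in two ways. Since $\lambda_t/(M_t+d+1)\ge1/(2k)$, inequality \eqref{s2} gives
\begin{equation}\label{g1}
\sum_t\pi_t\rho_t(1-\rho_t)\le2kG .
\end{equation}
Next let $m=\lfloor k-d-k/(4d)\rfloor$. Then $T_m\subset T_{M_t}\subset T_k$ for all $t$, and
\begin{equation}\label{core}
\frac{|T_m|}{|T_k|}\ge\Bigl(\frac mk\Bigr)^d\ge1-\frac{d(k-m)}k\ge\frac34-\frac{d(d+1)}k\ge\frac23 .
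\end{equation}
For $\alpha\in T_m$ we have $(M_t-|\alpha|)/(M_t+d)\ge(k-d-m)/k\ge1/(4d)$. A point $\alpha$ belongs to $D_t\setminus D_{it}$ for exactly $u_\alpha-u_{i\alpha}$ values of $t$. Thus \eqref{s1} and \eqref{gain} give
\begin{equation}\label{g2}
\frac1{E(k)}\sum_{\alpha\in T_m}\min(u_\alpha,n-u_\alpha)\le32dkG .
\end{equation}

To combine these estimates, choose a random index $t$ with distribution $\pi$ and then a uniform point $\beta\in T_{M_t}$. Let $(t',\beta')$ be an independent copy of $(t,\beta)$, and let $\alpha$ be uniform in $T_m$, independently of both. The event that $\beta\in D_t$ and $\beta'\notin D_{t'}$ has probability $\rho(1-\rho)$. It implies one of the three events
\[ \{\beta\in D_t,\ \alpha\notin D_t\},\qquad \{\alpha\in D_{t'},\ \beta'\notin D_{t'}\},\qquad \{t\le u_\alpha<t'\}. \]
By \eqref{core} and \eqref{g1}, each of the first two has probability at most $\frac32\sum\pi_t\rho_t(1-\rho_t)\le3kG$. Given $\alpha$, the third has probability at most $\min(u_\alpha,n-u_\alpha)|T_k|/E(k)$. So by \eqref{core} and \eqref{g2} its total probability is at most $48dkG$. Altogether
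\[ \rho(1-\rho)\le54dkG . \]

Since $k\ge60d^3$, we have $d^2/k^2\le1/(60dk)$. Hence \eqref{split} and \eqref{loss} yield
\[ \frac1{kE(k)}\sum_i|S_i|\le\lambda\rho-\Bigl(\frac1{54}-\frac1{60}\Bigr)\frac{\rho(1-\rho)}{dk}=\lambda\rho-\frac{\rho(1-\rho)}{540dk}. \]
Dividing by $\lambda\le1$ we obtain \eqref{density}.
\end{proof}

\section{Compact sets and large finite sets}

\begin{proof}[Proof of Theorem \ref{compact}]
Let $C$ be the common convex hull. We may assume $\vol C>0$, since otherwise both sides vanish. The set $A_0=\bigcap A_i$ contains the extremal points of $C$, so $\co A_0=C$. Put $Q=[-1,1]^d$, write $N\cdot X=\{Nx:x\in X\}$, and let
\[ A_i^N=\Z^d\cap\bigl((N\cdot A_i+Q)\cup(N\cdot A_0+2Q)\bigr). \]
Denote the corresponding sums by $S^N$ and $S_i^N$.

For any point $y$ the set $\Z^d\cap(y+2Q)$ is generating, and its convex hull contains $y+Q$. Hence the common subset $\Z^d\cap(N\cdot A_0+2Q)$ of the sets $A_i^N$ is generating, and its convex hull $P_N$ satisfies
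\[ N\cdot C+Q\subset P_N\subset N\cdot C+2Q . \]
So $\co A_i^N=P_N$ for all $i$, and $|lP_N\cap\Z^d|/N^d\to l^d\vol C$ as $N\to\infty$.

We claim that $|S^N|/N^d\to\vol S$. The upper estimate follows from $S^N\subset N\cdot S+2kQ$ and the compactness of $S$. For the lower one let $x=a_1+\dots+a_k$ with $a_i\in A_i$. Taking integer parts coordinatewise, we have $\lfloor Na_i\rfloor+\{0,1\}^d\subset A_i^N$, and the sum of these $k$ sets contains $\lfloor Nx\rfloor$. Thus $N\cdot S\subset S^N+[0,1)^d$, and $|S^N|\ge N^d\vol S$. In the same way $|S_i^N|/N^d\to\vol S_i$.

Apply Theorem \ref{lattice2} or Theorem \ref{latticed} to the sets $A_i^N$. In either case the limit gives
\[ \frac{\vol S}{k^d}\ge\frac1k\sum_i\frac{\vol S_i}{(k-1)^d}, \]
which is \eqref{main}.
\end{proof}

Theorems \ref{plane} and \ref{eventual} are the case $A_1=\dots=A_k$.

\begin{proof}[Proof of Corollary \ref{large}]
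The lattice width of $P$ is at least $m$. By Khinchine's flatness theorem (see \cite{kl}) there is a constant $c_d$ such that every convex body in $\R^d$ of lattice width at least $c_d$ contains a lattice point. Put $\mu=c_d/m$, which we may assume to be less than $1$. Then $\Z^d+\mu P=\R^d$, so $\mu P$ contains a measurable fundamental domain $F$ of $\Z^d$. For $l\ge1$ we have
\[ (lP\cap\Z^d)+F\subset(l+\mu)P,\qquad (l-\mu)P\subset(lP\cap\Z^d)-F, \]
whence
\begin{equation}\label{count}
(l-\mu)^d\vol P\le E(l)\le(l+\mu)^d\vol P .
\end{equation}
Thus $E(k)/E(k-1)\to k^d/(k-1)^d$ as $m\to\infty$, uniformly in $P$. Under the assumptions of Theorem \ref{latticed} the claim now follows from \eqref{density}.

Under those of Theorem \ref{lattice2} we use \eqref{eta}. Pick's formula and \eqref{count} give $b/n\le3\mu$. If $2x\ge n$, then $2x-n\le b\le2xb/n$ by \eqref{half}. Since $x\le|S|$, in all cases $\eta\le1+6\mu|S|$. Hence $\Delta\le2k+3k\mu|S|$. As $|S|>m$, this is an arbitrarily small multiple of $|S|$ when $m$ is large.
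\end{proof}

Finally we show that Theorem \ref{latticed} fails for $2\le k\le d(d+1)/2$. Fix an interior point $a^*$ of the unit simplex whose coordinates, together with $1$, are linearly independent over the rationals. Let $A=\{0,e_1,\dots,e_d,a\}$ with a rational point $a$ close to $a^*$, and regard $A$ as a subset of the lattice it generates. Then $|lA|=\binom{l+d+1}{d+1}$ for $l\le k$, so
\[ \frac{|kA|}{|(k-1)A|}=1+\frac{d+1}k . \]
As $a\to a^*$ the lattice becomes arbitrarily dense by Kronecker's theorem, and $E(k)/E(k-1)$ tends to
\[ \Bigl(1-\frac1k\Bigr)^{-d}>1+\frac dk+\frac{d(d+1)}{2k^2}\ge1+\frac{d+1}k . \]
So for $a$ close enough to $a^*$ the density of $kA$ is smaller than that of $(k-1)A$.

\end{document}
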